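# Lifting measures to inducing schemes: sharp thresholds without generating partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pesin, Senti and Zhang proved that ergodic measures of large entropy lift to a minimal inducing scheme of a piecewise invertible map whose partition is generating. We prove a liftability theorem that assumes neither minimality nor a generating partition, applies to free energies, and contains theirs. For minimal schemes we also obtain a summability criterion that reaches measures of zero entropy, and a theorem for continuous maps with no partition at all. Examples show that the entropy threshold and the summability criterion are both sharp.

## 1. Setting and known results

Let $f$ be a continuous map of a compact metric space $(I,d)$. Measures are invariant Borel probability measures unless stated otherwise.

An *inducing scheme* is a countable family $S$ of disjoint Borel sets $J$, with union $W$, together with integers $\tau(J)\ge1$. Write $\tau(x)=\tau(J)$ and $F(x)=f^{\tau(J)}(x)$ for $x\in J$. We require:

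* **(H1)** $f^{\tau(J)}(J)=W$, and $f^{\tau(J)}$ maps a connected open set $U_J\supset J$ homeomorphically onto its image.
* **(H2)** For every sequence $J_1,J_2,\dots$, the diameters of the sets $[J_1\dots J_k]=\bigcap_{i=1}^kF^{-(i-1)}J_i$ tend to $0$.

This form of (H2) follows from the one in [PSZ08], by Proposition 2.1 there. A measure $\mu$ is *liftable* if there is an $F$-invariant probability $\nu$ on $W$ with $\int\tau\,d\nu<\infty$ and
$$\mu=\frac1{\int\tau\,d\nu}\sum_{J\in S}\sum_{k<\tau(J)}f^k_*(\nu|_J).$$

The map $f$ is *piecewise invertible* if there is a finite family $P$ of disjoint open sets with dense union such that, for each $A\in P$, the map $f|\overline A$ is injective and $f(A)$ is open. Openness of the images is the convention of [Bu99], and is used in the proof of [PSZ08, Lemma 5.2].

Put $\partial P=\bigcup_A\partial A$ and $\Delta P=f(\partial P)$. An *$n$-cylinder* is a nonempty set $[A_0\dots A_{n-1}]=\bigcap_{j<n}f^{-j}A_j$, and $P_n(x)$ is the one containing $x$. The conditions of [PSZ08] are as follows.

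* **(M)** Suppose $f^m$ is a homeomorphism on a connected open neighbourhood of a set $L$, and $f^m(L)=W$. If $L$ meets $J\in S$, then $m\ge\tau(J)$.
* **(M⁺)** There are connected open sets $W^+\supset\overline W$ and $J^+\supset\overline J$ such that $f^{\tau(J)}:J^+\to W^+$ is a homeomorphism. Suppose $f^m$ maps a connected open set $L^+$ homeomorphically onto $W^+$, and $L\subset L^+$ onto $W$. If $L$ meets $J$, then $m\ge\tau(J)$.
* **(C)**, respectively **(C⁺)**: the sets $f^j(U_J)$, respectively $f^j(J^+)$, miss $\partial P$ for $0\le j<\tau(J)$.
* **(P1)** $h_{top}(\Delta P)<h_{top}(f)$, where the entropy of a subset is defined by separated sets.
* **(P2)** There is $0\le H<h_{top}(f)$ such that $\operatorname{diam}P_n(x)\to0$ almost everywhere for every ergodic measure of entropy greater than $H$.

**Theorem ([PSZ08, Theorem 6.1]).** *Assume (M) and (C), or (M⁺) and (C⁺). Assume also (P1), (P2) and $h_{top}(f)<\infty$. Then every ergodic $\mu$ with $\mu(W)>0$ and $h_\mu(f)>\max\{H,h_{top}(\Delta P)\}$ is liftable.*

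This builds on [Ke, Br95, Bu99]. The best later results I know of are the following. In each, $\mu$ is ergodic and $\mu(W)>0$.

1. Pesin, Senti and Zhang [PSZ16, Theorem 5.1] lift $\mu$ when its entropy exceeds the growth rate of the number of $J$ for which $\tau(J)=n$ is not a first return time. They assume that the sets $f^k(J)$ are uniformly small when $k$ is far from $0$ and from $\tau(J)$.
2. Chen, Wang and Zhang [CWZ, Theorem B] lift $\mu$ when its free energy exceeds the weighted growth rate of $\{J:\tau(J)=n\}$. They assume a compatible generating partition.
3. Pinheiro [Pi], extending Zweimüller [Zw], shows that $\mu$ is liftable exactly when $F$-orbits have positive upper density in $f$-orbits on a set of positive measure. This criterion has to be checked for each measure and gives no threshold.

The first two results also cover schemes of hyperbolic type, which we do not consider.

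## 2. New results

Write $\varphi_n=\sum_{j<n}\varphi\circ f^j$ and $\mathcal F_\mu(\varphi)=h_\mu(f)+\int\varphi\,d\mu$. For a sequence $\mathcal E=(\mathcal E_n)$ of families of subsets of $I$, and for a sequence $Z=(Z_n)$ of subsets of $I$, put
$$p(\mathcal E,\varphi)=\limsup_n\frac1n\log\sum_{E\in\mathcal E_n}\sup_Ee^{\varphi_n},$$
$$p_{top}(Z,\varphi)=\lim_{\rho\to0}\limsup_n\frac1n\log\sup\Big\{\sum_{z\in E}e^{\varphi_n(z)}:E\subset Z_n\text{ is }(n,\rho)\text{-separated}\Big\}.$$
Here $\log0=-\infty$. A single set is treated as a constant sequence, so $p_{top}(\Delta P,0)=h_{top}(\Delta P)$.

Fix a set $V\supset W$. A *branch of length $n\ge1$* is a connected open set $U$ such that $f^j|U$ is a homeomorphism onto an open set for $1\le j\le n$, and $f^n(U)\supset V$. It is *exact* if $f^n(U)=V$. It is a *$P$-branch* if $f^j(U)\cap\partial P=\emptyset$ for $0\le j<n$. A $P$-branch of length $n$ lies in a single $n$-cylinder.

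### Piecewise invertible maps

Call the scheme *compatible* if every $J$ lies in a $P$-branch of length $\tau(J)$. Condition (C) gives this with $V=W$, and (C⁺) gives it with $V=W^+$.

For $x\in W$, let $r(x)$ be the number of times $0<i<\tau(x)$ with $f^ix\in W$. Let $m(x)$ be the number of these times $i$ for which $x$ also lies in a $P$-branch of length $i$. Thus $m$ counts the opportunities to stop that the scheme skips.

Conditions (M) and (M⁺) each give $m\equiv0$: for a $P$-branch $U$ of length $i$, take $L=U\cap f^{-i}W$ and, for (M⁺), $L^+=U\cap f^{-i}W^+$. Call the scheme *almost minimal* if $\max_Jm=o(\tau(J))$ as $\tau(J)\to\infty$.

For $n\ge2$, call $[A_0\dots A_{n-1}]$ a *boundary cylinder* if $[A_1\dots A_{n-1}]$ meets $f(\partial A_0)$. Let $\mathcal B_n$ be the family of these cylinders and $B_n$ their union. Define
$$p_\partial(\varphi)=p(\mathcal B,\varphi),\qquad p_{skip}(\varphi)=\sup_{\delta>0}\,p\big((\{J:\tau(J)=n,\ \max_Jm\ge\delta n\})_n,\varphi\big).$$
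Define $p_{ret}$ like $p_{skip}$, with $r$ in place of $m$. Write $h_\partial=p_\partial(0)$.

**Theorem A.** *Let $f$ be piecewise invertible with a compatible inducing scheme, and let $\mu$ be ergodic with $\mu(W)>0$.*

*(a) $h_\mu(f)=h_\mu(f,P)$.*

*Suppose further that $\mu$ is not liftable.*

*(b) For every $\mu$-integrable Borel function $\varphi:I\to\mathbb R$,*
$$\mathcal F_\mu(\varphi)\le\max\{p_\partial(\varphi),p_{skip}(\varphi)\}\qquad\text{and}\qquad\mathcal F_\mu(\varphi)\le p_{ret}(\varphi).$$

*(c) If $\operatorname{diam}P_n(x)\to0$ $\mu$-almost everywhere, then for every continuous $\varphi$,*
$$\mathcal F_\mu(\varphi)\le\max\{p_{top}(\Delta P,\varphi),p_{skip}(\varphi)\}.$$

*(d) If the scheme is almost minimal, then $\sum_n\mu(B_n)=\infty$.*

Almost minimal schemes have $p_{skip}=-\infty$. So the theorem of [PSZ08] is the case $m\equiv0$, $\varphi=0$ of (c). The improvements are these.

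* Minimality is removed. Skipping $o(\tau)$ opportunities costs nothing, and an arbitrary compatible scheme costs the term $p_{skip}$.
* Condition (P2) is removed once the boundary is measured by cylinders. For an almost minimal scheme, every ergodic $\mu$ with $\mu(W)>0$ and $h_\mu(f)>h_\partial$ is liftable.
* For compatible schemes, the bound by $p_{ret}$ removes the smallness hypothesis of [PSZ16] and the generating hypothesis of [CWZ]. It counts only those $J$ that revisit $W$ with positive frequency.
* Part (d) gives liftability with no assumption on entropy.

### Maps without a partition

Now let $f$ be any continuous map, and let $V\supset W$ be connected and open. Call $\Sigma\subset I$ a *cut set* if, whenever $U$ is an exact branch disjoint from $\Sigma$, each point of $f^{-1}U$ has an open neighbourhood that $f$ maps homeomorphically onto $U$.

For a piecewise invertible map, $\Delta P$ is a cut set, by (4.1) below. Often there is a much smaller one. Suppose $I$ is a closed manifold and $V$ is simply connected. Then the image of the set where $f$ fails to be a local homeomorphism is a cut set, because $f$ is a covering over its complement.

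**Theorem B.** *Let $\Sigma$ be a cut set, and assume:*

* *(E1) every $J$ lies in an exact branch $V_J\subset V$ of length $\tau(J)$;*
* *(E2) if $x\in W$ lies in an exact branch of length $n$ and $f^nx\in W$, then $n\ge\tau(x)$.*

*Let $\mu$ be ergodic and not liftable, with $\mu(W)>0$, and let $\varphi$ be continuous.*

*(a) $\mathcal F_\mu(\varphi)\le p(\mathcal U,\varphi)$, where $\mathcal U_n$ is the family of exact branches of length $n$ that meet $\Sigma$. If $\Sigma$ is finite, then $h_\mu(f)=0$.*

*(b) If $W$ is dense in $V$, then $\mathcal F_\mu(\varphi)\le p_{top}(\Sigma,\varphi)$.*

Condition (E2) is the minimality clause of (M⁺), and (E1) is the situation of the canonical schemes in [PSZ08, §7.1]. Piecewise invertibility, (C), (P1), (P2) and finite entropy are not assumed. For example, the threshold is $0$ for every topological branched covering of a closed surface when $V$ is a disc.

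### Sharpness

**Theorem C.** *In each case below there is a piecewise invertible map, an inducing scheme, and a non-liftable ergodic measure $\mu$ with $\mu(W)=1$, having the stated properties.*

1. *Let $\psi:\mathbb N\to(0,\infty)$ be any nonincreasing function with $\sum\psi(n)=\infty$. The map is an interval map, all hypotheses of [PSZ08] hold, and $\mu(B_n)\le\psi(n)$ for all $n\ge2$.*
2. *All hypotheses of [PSZ08] hold, and $h_\mu(f)=h_\partial=h_{top}(\Delta P)=H=\log7$.*
3. *All hypotheses of [PSZ08] except (P2) hold, $h_{top}(\Delta P)=0$, and $h_\mu(f)=h_{top}(f)=\log2$.*
4. *All hypotheses of [PSZ08] except minimality hold, there are no boundary cylinders, and $h_\mu(f)=h_{top}(f)=\log2$.*

By (1) and Theorem A(d), a monotone bound $\mu(B_n)\le\psi(n)$ forces liftability for minimal schemes **if and only if** $\sum\psi(n)<\infty$. By (2), the entropy threshold is attained. By (3), the theorem of [PSZ08] becomes false if (P2) is simply deleted, so $p_\partial$ cannot be replaced by $p_{top}(\Delta P,\cdot)$ in A(b). By (4), the term $p_{skip}$ cannot be omitted.

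## 3. Four lemmas

The principle that exceptional orbits are shadowed by boundary orbits, and that shadowing bounds entropy, is due to Hofbauer [Ho] and Buzzi [Bu97, Bu99]. We apply it directly to the inducing scheme, without a Markov extension. Lemma 1 is a variant of the criteria in [Zw, Pi], and Lemmas 3 and 4 are versions of Buzzi's shadowing estimate.

Let $\mu$ be ergodic with $\mu(W)>0$. Let $(X,\sigma,\hat\mu)$ be the natural extension, whose points are orbits $x=(x_j)_{j\in\mathbb Z}$. "Almost surely" refers to $\hat\mu$.

An interval of integers $[s,t)$ is *central* if it contains $0$. By Birkhoff's theorem for $\sigma$ and $\sigma^{-1}$, the averages of an integrable function over central intervals almost surely converge to its mean as the length tends to infinity.

An *arc* of $x$ is an interval $[s,s+\tau(x_s))$ with $x_s\in W$. Almost surely $x_s\in W$ for arbitrarily negative $s$. Following the $F$-orbits of these points shows that every integer lies in an arc.

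**Lemma 1.** *If $\mu$ is not liftable, then almost surely there are infinitely many central arcs.*

*Proof.* Let $N(x)$ be the number of central arcs. Since $N\circ\sigma\le N+1$, the set $\{N<\infty\}$ has measure $0$ or $1$. Suppose it has measure $1$. Restrict to an invariant set of full measure on which $N<\infty$ and $x_s\in W$ for arbitrarily negative $s$.

On $\hat W=\{x_0\in W\}$ define $\hat Fx=\sigma^{\tau(x_0)}x$. This map sends Borel sets to Borel sets. It is finite-to-one, because every arc $[s,0)$ contains $-1$. Hence the Borel set $\Omega=\bigcap_k\hat F^k\hat W$ satisfies $\hat F\Omega=\Omega$.

Each $s\le0$ with $x_s\in W$ is joined by a chain of consecutive arcs to the right endpoint of a central arc. So some endpoint $t$ is reached from infinitely many $s$. Only finitely many arcs end at any given integer, so these chains contain unboundedly many arcs. Thus $\sigma^tx\in\Omega$. It follows that $\hat\mu(\Omega)>0$.

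Let $\Omega_n=\Omega\cap\{\tau(x_0)=n\}$. The sets $\sigma^n\Omega_n$ cover $\Omega$, and their measures sum to $\hat\mu(\Omega)$. So they partition $\Omega$ modulo null sets, and $\hat F$ preserves $\hat\mu|_\Omega$. For the same reason the function
$$u=\sum_n\sum_{0\le k<n}1_{\sigma^k\Omega_n}$$
satisfies $u\circ\sigma^{-1}=u$ almost surely. Since $1_\Omega\le u\le N$, it equals a constant $c\in(0,\infty)$. This says
$$\sum_n\sum_{k<n}\sigma^k_*(\hat\mu|_{\Omega_n})=c\hat\mu.$$
Projecting $\hat\mu|_\Omega$ to $I$ and normalising shows that $\mu$ is liftable. ∎

**Lemma 2.** *Let $G_n\supset\{y\in W:\tau(y)=n\}$, $n\ge1$, be Borel sets. Put $D_n=f^{-1}(G_{n-1})\setminus G_n$ for $n\ge2$. If $\mu$ is not liftable, then one of the following holds.*

*(i) Almost surely there are central intervals $[s,t)$, with $s$ arbitrarily negative, such that $x_s\in D_{t-s}$.*

*(ii) For some $\delta>0$, almost surely there are arbitrarily long central arcs $[s,t)$ with*
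$$\#\{0<i<t-s:x_s\in G_i\}\ge\delta(t-s).$$

*Proof.* By Lemma 1 there are central arcs with arbitrarily negative left endpoints. Let $R=\{x:x_{-n}\in G_n\text{ for all }n\ge1\}$.

Suppose $\hat\mu(R)=0$, and let $[s',t)$ be a central arc. Then $x_{s'}\in G_{t-s'}$. We need a failure of this membership to the left of $s'$, so we distinguish cases using the larger sets
$$R_L=\{x:x_{-n}\in G_n\text{ for all }n\ge L\},\qquad R_1=R.$$
If every $R_L$ is null, then almost surely, for every $t$, there are arbitrarily negative $s$ with $x_s\notin G_{t-s}$. Take the largest such $s<s'$. Then $x_{s+1}\in G_{t-s-1}$, so $x_s\in D_{t-s}$. This gives (i).

In all remaining cases $\hat\mu(R_L)=2\delta>0$ for some $L\ge1$. Every sufficiently long central arc $[s,t)$ then contains at least $\delta(t-s)$ times $j\ge s+L$ with $\sigma^jx\in R_L$. Each of them gives $x_s\in G_{j-s}$. This is (ii). ∎

**Lemma 3.** *Let $Q$ be a finite Borel partition, and suppose each member of $\mathcal E_n$ lies in one $Q$-cylinder of length $n$. Suppose that almost surely there are arbitrarily long central intervals $[s,t)$ with $x_s\in\bigcup\mathcal E_{t-s}$. Then $h_\mu(f,Q)+\int\varphi\,d\mu\le p(\mathcal E,\varphi)$ for every integrable Borel $\varphi$.*

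*Proof.* First take $\varphi=0$. Note that $p(\mathcal E,0)\ge0$. If the claim fails, choose $b<h_\mu(f,Q)$ and $\varepsilon\in(0,1)$ with $(1-\varepsilon)b>p(\mathcal E,0)$. By the Shannon–McMillan–Breiman theorem there are $L$ and a set $\Gamma$ of positive measure such that $\mu(Q_k(y))\le e^{-bk}$ for $y\in\Gamma$ and $k\ge L$.

Almost surely, the number of visits to $\Gamma$ during a subinterval of $[-n,n]$ is $\mu(\Gamma)$ times its length, up to a uniform error $o(n)$. So every sufficiently long central interval $[s,s+n)$ contains some $j\le s+\varepsilon n$ with $x_j\in\Gamma$.

Hence the following event almost surely occurs for infinitely many $n$: for some $|j|\le n$ and $(1-\varepsilon)n\le k\le n$, we have $x_j\in\Gamma$, and the $Q$-name of $x$ on $[j,j+k)$ is a suffix of the name of a member of $\mathcal E_n$. For large $n$ its probability is at most
$$(2n+1)\,n\,|\mathcal E_n|\,e^{-b(1-\varepsilon)n}.$$
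This is summable, contradicting the Borel–Cantelli lemma.

For general $\varphi$, keep only those $E\in\mathcal E_n$ with $\sup_E\varphi_n\ge n(\int\varphi\,d\mu-\varepsilon)$. The hypothesis still holds, by Birkhoff's theorem. The number of sets kept grows at rate at most $p(\mathcal E,\varphi)-\int\varphi\,d\mu+\varepsilon$. Apply the first case and let $\varepsilon\to0$. ∎

Write $\eta(t)=-t\log t-(1-t)\log(1-t)$.

**Lemma 4.** *Let $e_k:I\to[0,\infty]$ be Borel functions tending to $0$ on a set of positive measure. Suppose that almost surely there are arbitrarily long central intervals $[s,t)$ and points $z\in Z_{t-s}$ with*
$$d(x_j,f^{j-s}z)\le e_{t-j}(x_j)\qquad(s\le j<t).$$
*Then $\mathcal F_\mu(\varphi)\le p_{top}(Z,\varphi)$ for every continuous $\varphi$.*

*Proof.* Fix a finite partition $Q$ with $\mu$-null boundary, and $\gamma\in(0,\frac14)$. Choose $\rho>0$ so that
$$K=\{y:\operatorname{dist}(y,I\setminus Q(y))\le2\rho\}$$
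has measure less than $\gamma$, and $\varphi$ varies by less than $\gamma$ over distances at most $2\rho$.

By Egorov's theorem, $e_k\to0$ uniformly on a set $\Gamma$ of positive measure. By ergodicity there is $M$ such that, with probability greater than $1-\gamma/2$, one of $x_{-M},\dots,x_0$ lies in $\Gamma$. By uniform continuity there is $L$ such that
$$y\in\Gamma,\quad k\ge L,\quad d(y,y')\le e_k(y)\quad\Longrightarrow\quad d(f^iy,f^iy')\le\rho\quad(0\le i\le M).$$

Take $[s,t)$ and $z$ as in the hypothesis, with $n=t-s$ large. We have $d(x_j,f^{j-s}z)\le\rho$ whenever $s+M\le j\le t-L$ and one of $x_{j-M},\dots,x_j$ lies in $\Gamma$. This covers all but $\gamma n$ times $j$.

Fix maximal $(n,\rho)$-separated sets $E_n\subset Z_n$. Choose $z'\in E_n$ whose orbit stays within $\rho$ of that of $z$ for $n$ steps. Then $d(x_j,f^{j-s}z')\le2\rho$ for all but $\gamma n$ times, and $x_j\notin K$ for all but $\gamma n$ times. So the length-$n$ $Q$-names of $x_s$ and $z'$ differ in at most $2\gamma n$ places. Also
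$$\varphi_n(z')\ge n\Big(\int\varphi\,d\mu-C\gamma\Big),\qquad C=2+2\|\varphi\|_\infty.$$
The name of $x_s$ therefore belongs to a set of words, independent of $x$, of cardinality at most
$$e^{n\eta(2\gamma)}\,|Q|^{2\gamma n}\,e^{-n(\int\varphi\,d\mu-C\gamma)}\sum_{z'\in E_n}e^{\varphi_n(z')}.$$
Lemma 3 with zero potential gives
$$h_\mu(f,Q)+\int\varphi\,d\mu\le p_{top}(Z,\varphi)+\eta(2\gamma)+2\gamma\log|Q|+C\gamma.$$
Let $\gamma\to0$, and then let the diameter of $Q$ tend to $0$. ∎

## 4. Proof of Theorem A

By compatibility, all points of $J$ have the same $P$-name $w(J)$ of length $\tau(J)$. Since $0$ almost surely lies in an arc, $\mu(\partial P)=0$. So $P$ is a partition modulo $\mu$.

**Proof of (a).** We show that the orbit can be recovered from its $P$-name together with an arbitrarily sparse random sample of its visits to $W$.

First, if $x_t\in W$ and the $P$-name of $x$ on $[s,t)$ is $w(J)$, then $x_s\in J$. Indeed, by (H1) some $y\in J$ has $f^{t-s}y=x_t$. The points $y$ and $x_s$ lie in the same cylinder of length $t-s$, on which $f^{t-s}$ is injective.

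Fix $\varepsilon\in(0,\frac12)$. Let $(\xi_j)_{j\in\mathbb Z}$ be independent $\{0,1\}$-valued variables of mean $\varepsilon$, independent of $x$. Put $\zeta_j=\xi_j1_W(x_j)$, and consider the stationary process $Y_j=(P(x_j),\zeta_j)$. For any $s$ and $J_1,\dots,J_k$, the following two events agree almost surely.

* $x_s\in[J_1\dots J_k]$.
* There are $l\ge k$, elements $J_{k+1},\dots,J_l$, and a time $t$ with $\zeta_t=1$, such that the $P$-name of $x$ on $[s,t)$ is $w(J_1)\cdots w(J_l)$.

The second implies the first by the preceding observation, applied from right to left. For the converse, the $F$-orbit of $x_s$ determines infinitely many times $t$, depending only on $x$. Almost surely $\xi_t=1$ at infinitely many of them.

Thus the events $\{x_s\in[J_1\dots J_k]\}$ are $Y$-measurable modulo null sets. By (H2), these countably many Borel sets separate the orbits that visit $W$ at arbitrarily negative times. They therefore generate the Borel $\sigma$-algebra of $X$ modulo $\hat\mu$. So $(X,\sigma,\hat\mu)$ is a factor of $Y$, and
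$$h_\mu(f)\le h(Y)\le h_\mu(f,P)+H(\zeta_0)\le h_\mu(f,P)+\eta(\varepsilon).$$
Letting $\varepsilon\to0$ proves (a).

**Proof of (b).** Apply Lemma 2 with $G_n=f^{-n}W$. Then $D_n=\emptyset$, so (ii) holds. Lemma 3 and part (a) give $\mathcal F_\mu(\varphi)\le p_{ret}(\varphi)$.

For the rest of the proof, let $G_n$ be the intersection of $f^{-n}W$ with the union of all $P$-branches of length $n$. This is a Borel set, and it contains every $J$ with $\tau(J)=n$. If alternative (ii) holds, then Lemma 3 and (a) give $\mathcal F_\mu(\varphi)\le p_{skip}(\varphi)$. This proves (b) and (c) in that case. Alternative (ii) is impossible for an almost minimal scheme. So in (b), (c) and (d) we may assume (i).

Since $f(A)$ is open and $\overline A$ is compact, $\partial f(A)\subset f(\partial A)$. Consequently:
$$\text{a connected set that meets }f(A)\text{ and misses }f(\partial A)\text{ lies in }f(A).\tag{4.1}$$

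Let $[s,t)$ be as in (i), with $x_s\in A\in P$. Then $x_t\in W$, and $x_{s+1}$ lies in a $P$-branch $U$ of length $t-s-1$. If $U\subset f(A)$, then $A\cap f^{-1}U$ is a $P$-branch of length $t-s$ containing $x_s$. This contradicts $x_s\notin G_{t-s}$.

By (4.1), $U$ therefore contains a point $z\in f(\partial A)$. Hence $x_s\in B_{t-s}$. Lemma 3 and (a) give $\mathcal F_\mu(\varphi)\le p_\partial(\varphi)$.

**Proof of (c).** The point $z$ lies in $\Delta P$, and $f^{j-s-1}z\in P_{t-j}(x_j)$ for $s+1\le j<t$. Apply Lemma 4 to the intervals $[s+1,t)$, with $Z_n=\Delta P$ and $e_k(y)=\operatorname{diam}P_k(y)$. Set $e_k=\infty$ where $P_k$ is undefined.

**Proof of (d).** The sets $B_n$ decrease, so $x_s\in B_{t-s}\subset B_{-s}$ for $s\le-2$. Thus almost surely $x_{-n}\in B_n$ for infinitely many $n$. The Borel–Cantelli lemma gives $\sum\mu(B_n)=\infty$. ∎

Using all potentials at once can remove the entropy restriction entirely.

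**Corollary.** *Let $f(x)=a\min(x,1-x)$ on $[0,1]$, with $P=\{(0,\frac12),(\frac12,1)\}$. For Lebesgue-almost every $a\in[\sqrt2,2]$ and every almost minimal compatible scheme, every ergodic $\mu$ with $\mu(W)>0$ is liftable.*

*Proof.* Bruin [Br98] proved that for almost every $a$ the turning point is generic for the absolutely continuous invariant measure $\mu_a$, which has entropy $\log a$. Here $\Delta P=\{0,a/2\}$. By A(c), a non-liftable $\mu$ satisfies
$$\mathcal F_\mu(\varphi)\le\max\Big\{\varphi(0),\int\varphi\,d\mu_a\Big\}$$
for all continuous $\varphi$. So $h_\mu(f)=0$, and by the Hahn–Banach theorem $\mu$ is a convex combination of $\delta_0$ and $\mu_a$. Hence $\mu=\delta_0$, contradicting $\mu(\partial P)=0$. ∎

## 5. Proof of Theorem B

We first note a uniqueness property. Let $U$ be an exact branch of length $n$. Let $g:V\to I$ be continuous, with $f^n\circ g=\mathrm{id}$ and $g(V)\cap U\ne\emptyset$. The nonempty open set $g^{-1}(U)$ is also the closed set on which $g=(f^n|U)^{-1}$. Since $V$ is connected, $g=(f^n|U)^{-1}$. In particular, distinct exact branches of the same length are disjoint, and so $|\mathcal U_n|\le|\Sigma|$.

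Let $g_J:V\to V_J\subset V$ be the inverse of $f^{\tau(J)}|V_J$. For $y\in W$ with $F$-itinerary $J_1,J_2,\dots$, put
$$g_{y,k}=g_{J_1}\circ\dots\circ g_{J_l},$$
where $l$ is least with $\tau(J_1)+\dots+\tau(J_l)\ge k$. Then $g_{y,k}(W)=[J_1\dots J_l]$. Set $e_k(y)=\operatorname{diam}g_{y,k}(W)$ on $W$, and $e_k=\infty$ elsewhere. These functions are Borel, and by (H2) they tend to $0$ on $W$.

Suppose $y\in W$ lies in an exact branch $U$ of length $k$, and $f^ky\in W$. By (E2), $\tau(y)\le k$. If the inequality is strict, then $Fy$ lies in the exact branch $f^{\tau(y)}U$, and we can repeat the argument. So $k=\tau(J_1)+\dots+\tau(J_l)$ for some $l$. By uniqueness,
$$(f^k|U)^{-1}=g_{y,k}.\tag{5.1}$$

Apply Lemma 2, with $G_n$ the intersection of $f^{-n}W$ with the union of the exact branches of length $n$. Condition (E2) excludes (ii). For $[s,t)$ as in (i), we have $x_t\in W$, and $x_{s+1}$ lies in an exact branch $U$ of length $n=t-s-1$. This branch meets $\Sigma$. Otherwise it would pull back to an exact branch containing $x_s$, contrary to $x_s\notin G_{t-s}$.

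For (a), choose in each $U\in\mathcal U_n$ a point $z_U$ with $f^nz_U\in W$. Let $Z_n$ be the set of these points. If $s+1\le j<t$ and $x_j\in W$, apply (5.1) to the branch $f^{j-s-1}U$. It shows that both $x_j$ and $f^{j-s-1}z_U$ lie in $g_{x_j,t-j}(W)$. Lemma 4 gives
$$\mathcal F_\mu(\varphi)\le p_{top}(Z,\varphi)\le p(\mathcal U,\varphi).$$
If $\Sigma$ is finite, then $|\mathcal U_n|$ is bounded, so $h_\mu(f)=0$.

For (b), density of $W$ gives $\operatorname{diam}g_{y,k}(V)=e_k(y)$. The same argument then works with any $z\in U\cap\Sigma$ in place of $z_U$, and with $Z_n=\Sigma$. ∎

## 6. Proof of Theorem C

We use the following test:
$$\text{if }\ \frac1n\sum_{i<n}\tau(F^ix)\to\infty\ \text{ for $\mu$-almost every }x\in W,\text{ then $\mu$ is not liftable.}\tag{6.1}$$
Indeed, a lift $\nu$ would satisfy $\nu\ll\mu$ and $\tau\in L^1(\nu)$, contradicting Birkhoff's theorem.

In every example below, each sequence of elements of $S$ codes exactly one point of a Cantor repeller, and that point lies in $W$. So the coding conditions (H2) and (H3) of [PSZ08] hold in their original form.

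We also use the standard fact that, for a piecewise monotone interval map, cylinders shrink almost everywhere for every ergodic measure of positive entropy. The reason is that only countably many infinite cylinders are nondegenerate, and an ergodic measure charging one of them has zero entropy.

### 6.1. Proof of (1)

Non-liftable rotations are known for the Hofbauer tower; see [Bu06]. To realise every divergent rate, we place a rank-one system inside the usual code of a $\beta$-shift.

**The map.** Let $\kappa\in\{0,1,2\}^{\mathbb N_0}$ satisfy $\kappa_0=2$ and $\sigma^j\kappa<\kappa$ lexicographically for all $j\ge1$. We choose $\kappa$ below.

Put $\lambda_a(y)=(2a+1+y)/7$ for $a=0,1,2$. Let $\pi$ be the order-preserving coding of the Cantor set generated by these contractions. For a word $u$, put $I_u=\lambda_{u_0}\circ\dots\circ\lambda_{u_{|u|-1}}((0,1))$.

Let $c=\pi(\kappa)$ and $v=\pi(\sigma\kappa)$. Let $f$ be the piecewise linear map with vertices
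$$(0,1),\ (\tfrac17,0),\ (\tfrac27,1),\ (\tfrac37,0),\ (\tfrac47,1),\ (\tfrac57,0),\ (c,v),\ (1,0).$$
Let $P$ consist of its seven open laps. On $A_0=(\frac17,\frac27)$, $A_1=(\frac37,\frac47)$ and $A_2=(\frac57,c)$ we have $f|A_a=\lambda_a^{-1}$. Thus $f^jc=\pi(\sigma^j\kappa)\in A_{\kappa_j}$ for $j\ge1$.

We have $\Delta P=\{0,1,v\}$ and $\log2\le h_{top}(f)\le\log7$. So (P1) holds, and (P2) holds with $H=0$. There are at most two boundary cylinders of length $n$: the cylinder $[A_{\kappa_0}\dots A_{\kappa_{n-1}}]$, and one contained in $(c,1)$.

**The scheme.** Consider the prefix code
$$\mathcal K=\{\kappa_0\dots\kappa_{n-1}a:\ n\ge0,\ a<\kappa_n\}.$$
Every nonempty suffix of a codeword begins with a codeword, because
$$\kappa_j\dots\kappa_{n-1}a<\kappa_j\dots\kappa_n\le\kappa_0\dots\kappa_{n-j}.$$
If a word $u$ begins with a codeword, then $I_u$ lies to the left of $c$, so $I_u\subset A_{u_0}$. Hence, for $u\in\mathcal K$, the map $f^{|u|}$ sends $I_u$ homeomorphically onto $(0,1)$, and the earlier images avoid $\partial P$. Set
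$$W=\pi(\mathcal K^{\mathbb N}),\quad J_u=\pi(u\mathcal K^{\mathbb N}),\quad\tau(J_u)=|u|,\quad W^+=(0,1),\quad J_u^+=I_u.$$
Then (H1) and (C⁺) hold.

To check (M⁺), suppose $f^m:L^+\to(0,1)$ is a homeomorphism, $L^+$ meets $J_u$, and $m<|u|$. For $j<m$, the set $f^jL^+$ is an open interval in $(0,1)$ on which $f$ is injective. It meets $A_{\kappa_j}$, so it lies in $A_{\kappa_j}$. Thus $L^+$ lies to the left of $c$, and inductively $f^mL^+$ lies to the left of $f^mc<1$. This is a contradiction.

**The sequence $\kappa$.** Start with the words $M_0=2$ and $T_0=1$. Given $M_k$ and $T_k$, put
$$a_k=|M_k|,\qquad\ell_k=|T_k|,\qquad\alpha_k=2^k(a_k+2).$$
Since $\psi$ is monotone with divergent sum, there is $\beta_k\ge\alpha_k$ with
$$\sum_{b=\alpha_k}^{\beta_k}\psi(a_k+b\ell_k)\ge2^{k+1}+1.$$
The integers $q_b=\lfloor\beta_k\psi(a_k+b\ell_k)\rfloor$, for $\alpha_k\le b\le\beta_k$, are nonincreasing. Choose a list $b_1,\dots,b_q$ of integers in $[\alpha_k,\beta_k]$ with exactly $q_b$ entries $\ge b$, for each such $b$. Define
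$$T_{k+1}=1\,(M_kT_k^{b_1}0)\cdots(M_kT_k^{b_q}0),\qquad M_{k+1}=M_kT_k^{\beta_k+1}.$$
Call the words in parentheses *$k$-blocks*. We have $\ell_{k+1}\ge\sum_ib_i\ge\sum_bq_b\ge2^{k+1}\beta_k$. By monotonicity of $\psi$, for every $n$,
$$\#\{i:a_k+b_i\ell_k\ge n\}\le\beta_k\psi(n)\le2^{-k-1}\ell_{k+1}\psi(n).\tag{6.2}$$

Let
$$\kappa=\lim M_k=2\,T_0^{\beta_0+1}T_1^{\beta_1+1}\cdots.$$
The word $M_kT_k^{b_i}$ is a prefix of $\kappa$, and is followed in $\kappa$ by the letter $1$. So each $k$-block is a codeword, and it agrees with $\kappa$ in exactly its first $a_k+b_i\ell_k$ letters.

Expand $T_K$ recursively, including the words $M_k$. Every letter $2$ in $T_K$ starts a $k$-block inside a copy of $T_{k+1}$ produced by this expansion, for some $k<K$. For fixed $k$ these copies are disjoint. In particular, every $2$ in $\sigma\kappa$ starts a codeword, so $\sigma^j\kappa<\kappa$ for all $j\ge1$, as required. By (6.2), the number of occurrences of $\kappa_0\dots\kappa_{n-1}$ in $T_K$ is at most
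$$\sum_{k<K}\frac{\ell_K}{\ell_{k+1}}\,2^{-k-1}\ell_{k+1}\psi(n)\le\ell_K\psi(n).\tag{6.3}$$

**The measure.** The word $T_{k+1}$ consists of $\sum_ib_i\ge2$ copies of $T_k$, together with $1+q(a_k+1)\le2^{-k}\sum_ib_i$ further letters. Treat the latter as labelled spacers. Cutting and stacking produces a rank-one transformation on a space of finite measure, and such a transformation is ergodic.

Normalising and reading the labels gives an ergodic shift-invariant measure $\mu_0$. The measure of a word is the limit of its frequencies in $T_K$. Almost surely every letter lies in a copy of some $T_K$, and disjoint copies of $T_K$ cover a set of positions whose density tends to $1$ as $K\to\infty$.

Thus almost surely every position starts a codeword. So $\mu=\pi_*\mu_0$ is $f$-invariant and ergodic, with $\mu(W)=1$ and $\mu((c,1))=0$. By (6.3), $\mu(B_n)\le\psi(n)$.

Finally, parse a typical sequence into codewords. Every suffix of a codeword begins with a codeword, and $\mathcal K$ is a prefix code. So every occurrence of a codeword is contained in one word of the parsing. A copy of $T_{k+1}$ therefore contains at most $q+1$ starting positions of the parsing, among $\ell_{k+1}\ge q\alpha_k$ positions. Since $\alpha_k\to\infty$, the starting positions have density zero. By (6.1), $\mu$ is not liftable. ∎

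### 6.2. Proof of (2)

For $N\ge2$, let $g_N$ be a continuous piecewise linear map of $[0,1]$ with $N$ laps, each mapped onto $[0,1]$. Choose it so that each open lap contains a closed subinterval of $(\frac14,\frac34)$ mapped affinely onto $[\frac14,\frac34]$. These subintervals define a Cantor repeller $\Lambda_N$ conjugate to the full $N$-shift.

Take $f$, $W$ and $\mu$ from §6.1. By Theorem A(b), $h_\mu(f)=0$. Give $f\times g_7$ the product partition. Use the scheme on $W\times\Lambda_7$ whose elements are the sets $J_u\times C$, where $C$ is a cylinder of $\Lambda_7$ of length $|u|$. The inducing time is $|u|$, and $W^+=(0,1)^2$. The extension of $J_u\times C$ is $I_u$ times the open lap of $g_7^{|u|}$ containing $C$. Then (H1) and (C⁺) hold.

Let $L^+$ and $m$ be as in (M⁺). The images of $L^+$ before time $m$ lie in the open square, and are open by invariance of domain. Since $f\times g_7$ is injective on them, they miss the vertical lines over the turning points of $f$. The argument of §6.1 applies to their first-coordinate projections and proves (M⁺).

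Here
$$\Delta P=(\{0,1,v\}\times[0,1])\cup([0,1]\times\{0,1\}).$$
Its entropy is $\max\{\log7,h_{top}(f)\}=\log7$, while the product map has entropy at least $\log14$. So (P1) holds. An ergodic measure of entropy greater than $\log7$ has two marginals of positive entropy, so (P2) holds with $H=\log7$. Also $7^n\le|\mathcal B_n|\le2\cdot7^n$, so $h_\partial=\log7$.

The product of $\mu$ with the uniform Bernoulli measure on $\Lambda_7$ is ergodic and has entropy $\log7$. By (6.1) it is not liftable. ∎

### 6.3. Proof of (4)

Take $g=g_2$ with $g(0)=g(1)=0$, with turning point $\frac12$, and with $g(\theta)=\theta/2$ on $(0,\frac1{10})$. Label the laps $L_-=(0,\frac12)$ and $L_+=(\frac12,1)$ by $-1$ and $+1$. For a word $u$, let $L_u$ be the corresponding open lap of $g^{|u|}$.

Let $\mathcal K'$ consist of the words whose partial sums become positive for the first time at the last letter. Let $W'\subset\Lambda_2$ be the set of points whose itinerary is an infinite concatenation of such words. Partition $W'$ according to the first word $u$. Use inducing time $|u|$, extension $J^+=L_u$, and $W^+=(0,1)$.

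Conditions (H1), (C⁺), (P1) and (P2) hold. Since $\Delta P=\{0,1\}$, there are no boundary cylinders.

Under the uniform Bernoulli measure $\mu'$ on $\Lambda_2$, the successive inducing times are independent copies of the first passage time of simple random walk to $+1$. This time is almost surely finite and has infinite mean. So $\mu'(W')=1$, and by (6.1) $\mu'$ is not liftable. Its entropy is $\log2=h_{top}(g)$. ∎

### 6.4. Proof of (3)

We make the scheme of §6.3 minimal by adding folds whose orbits all converge to one point.

Let $\mathcal N$ be the set of nonempty words all of whose partial sums are $\le0$. Define the open set
$$O=\bigcup_{w\in\mathcal N}\big(L_w\cap g^{-|w|}(0,\tfrac1{10})\big)\subset L_-.$$
A point of $O$ has itinerary $w(-1)(-1)\cdots$ with $w\in\mathcal N$. Hence
$$L_u\cap O\ne\emptyset\iff u\in\mathcal N.\tag{6.4}$$

Put $a(\theta)=\frac1{10}\operatorname{dist}(\theta,[0,1]\setminus O)$. Let $z_a:[0,1]\to[0,1]$ be the identity outside $[\frac12-a,\frac12+a]$. On that interval, let it be the continuous zigzag with three full laps of slopes $3,-3,3$. In particular $z_0=\mathrm{id}$.

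Let $I$ be the square $[0,1]^2$, with coordinates $(\theta,r)$, with the side $r=0$ collapsed to a point $o$. Define the continuous map
$$f(\theta,r)=\big(g(\theta),\,z_{a(\theta)}(r)^2\big).$$

Let $Y=\{|r-\frac12|<a(\theta)\}$. Let $P$ consist of the two sets $(L_\pm\times(0,1])\setminus\overline Y$ and the three open fibrewise thirds of $Y$. Each piece has open image. Its closure lies in a connected compact set on which $f$ is injective. For the first two pieces this set is $\{\theta\in\overline{L_\pm},\ |r-\frac12|\ge a(\theta)\}$. For the others it is the union, over $\theta\in\overline{L_-}$, of the corresponding closed, possibly degenerate, thirds.

Every orbit with $r<1$ converges to $o$, so $h_{top}(f)=h_{top}(g)=\log2$. Moreover
$$\Delta P\subset\{\theta\in\{0,1\}\}\cup\{r\le0.36\}.$$
The set on the right is compact and forward invariant, and its only recurrent points are two fixed points. So $h_{top}(\Delta P)=0$, and (P1) holds.

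Place the scheme of §6.3 on the side $r=1$, with $W^+=(0,1)\times(0,1]$ and $J^+=L_u\times(0,1]$. Every nonempty suffix of $u\in\mathcal K'$ has positive sum. By (6.4), the corresponding open lap misses $O$, and hence misses $\overline O$. So $f^{|u|}:J^+\to W^+$ is a homeomorphism, and (C⁺) holds.

To check (M⁺), let $f^m:L^+\to W^+$ be a homeomorphism, where $L^+$ contains $(\theta_0,1)\in J$. Let $u$ be the first $m$ letters of the itinerary of $\theta_0$. The $\theta$-projection of $L^+$ is an interval containing $\theta_0$ that $g^m$ maps onto $(0,1)$. It therefore equals $L_u$.

For $\theta\in L_u$, the fibre of $L^+$ over $\theta$ is mapped homeomorphically onto a full fibre $(0,1]$. So it is connected, contains $r=1$, and accumulates at $r=0$. It is thus all of $(0,1]$. Injectivity of $f$ on this fibre forces $a(\theta)=0$.

Hence $L_u\cap O=\emptyset$. By (6.4), some partial sum of $u$ is positive, which means $m\ge\tau(J)$. So (M⁺) holds.

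The measure $\mu'\times\delta_1$ has entropy $\log2$ and gives full mass to the base. By (6.1) it is not liftable. ∎

With $\Sigma=\Delta P$ and $V=W^+$, this example also shows that the density assumption in Theorem B(b) cannot be dropped.
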